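\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the precise tail and density asymptotics for exponential functionals of subordinators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and elementary proof of Haas's theorem on the large-time behavior of the density and upper tail of the exponential functional of a subordinator, under the same hypothesis and with the same error term. A maximum principle traps the hazard rate between two explicit functions, and one Taylor expansion shows that these functions are admissible barriers.
\end{abstract}

\section{Introduction}

Let $\xi$ be a subordinator started at 0 and let
$$
I:=\int_0^{\infty} \exp(-\xi_r)\, \mathrm dr
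$$
be its exponential functional. Through Lamperti's time change \cite{Lamp72}, $I$ is the time that a non-increasing self-similar Markov process takes to reach 0. Its upper tail therefore governs long survival in many models, self-similar fragmentations among them. The surveys \cite{BY05,MS25} describe the theory and its applications.

\bigskip

The logarithmic asymptotics of $\mathbb P(I>t)$ were found by Rivero \cite{Rivero03} and extended by Haas and Rivero \cite{HR12}, and Maulik and Zwart \cite{MZ06} gave exact equivalents for some compound Poisson processes. In the general case, exact equivalents of the tail and density are due independently to Minchev and Savov \cite{MS23} and to Haas \cite{Haas21}, and theirs are the two proofs we know of. Minchev and Savov carry out a saddle point analysis of the Mellin transform of $I$, based on Stirling-type estimates for Bernstein-gamma functions in the complex plane. They allow killing, identify the multiplicative constant and treat all derivatives of the density. Haas works with a nonlinear integral equation for the hazard rate of $I$. She leaves the constant implicit, but obtains a sharper error term. Our purpose is to give a much shorter proof of her theorem, error term included.

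\bigskip

\textbf{The method and its sources.} We start from the same equation as \cite{HR12,Haas21}. In \cite{Haas21}, Taylor's formula is applied to its \emph{unknown} solution. This requires a priori bounds on the hazard rate and on its derivative, and these make up most of the proof: two iteration schemes and an induction on their increments give rough bounds, which two contraction arguments then sharpen. We apply Taylor's formula only to \emph{explicit} functions, and pass to the true solution by a comparison principle whose proof takes a few lines. No a priori estimate is needed, and the hazard rate is never differentiated.

The correction term in our explicit functions is the one found by Haas, and the second-order computation that produces it corresponds to the last step of her proof \cite[Section 4.4]{Haas21}. Comparing sub- and supersolutions at a maximum point is a classical technique \cite{PW67}, and explicit test functions are a familiar tool for tail asymptotics of Markov chains, see e.g. \cite{DKW13}. Our contribution is the observation that here the comparison holds pointwise for the \emph{hazard rates}, so that it gives the density and the tail at once and replaces Sections 4.1--4.3 of \cite{Haas21}.

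\bigskip

\textbf{Organization of the paper.} The theorem is stated in Section \ref{sec:main}, along with the one result we take from the literature. Section \ref{sec:prelim} contains a calculus lemma on the Laplace exponent, and Section \ref{sec:proof} the proof of the theorem.

\section{Setting and main result}
\label{sec:main}

\subsection{Background and notation}

The subordinator $\xi$ has no drift and no killing. Its L\'evy measure $\pi$ is a non-zero measure on $(0,\infty)$ which integrates $1\wedge v$, and its Laplace exponent is
$$
\phi(x):=-\ln \mathbb E\big[e^{-x\xi_1}\big]=\int_0^{\infty}\left(1-e^{-xv}\right)\pi(\mathrm dv), \qquad x\geq 0.
$$
Since $we^{-w}<1-e^{-w}$ for $w>0$, we have $x\phi'(x)<\phi(x)$ for $x>0$. Thus $x\mapsto x/\phi(x)$ has a positive derivative. It increases from a limit $x_\psi\geq 0$ to $\infty$, because $\phi(x)=o(x)$ at infinity. Its inverse $\psi:(x_\psi,\infty)\to(0,\infty)$ is smooth, increases to $\infty$ and satisfies
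\begin{equation}
\label{eq:psi}
\psi(t)=t\,\phi(\psi(t)).
\end{equation}
As in \cite{HR12,Haas21,MS23}, the only hypothesis is
\begin{equation}
\label{H}
\tag{$\mathbf H$}
\limsup_{x\to\infty}\frac{x\phi'(x)}{\phi(x)}<1.
\end{equation}

We use the following result of Carmona, Petit and Yor \cite[Proposition 2.1]{CPY97}, in the general form due to Pardo, Rivero and van Schaik \cite[Theorem 2.3]{PRvS13}: with $\bar\pi(v):=\pi(v,\infty)$, the variable $I$ has a density $k$ on $(0,\infty)$ such that
\begin{equation}
\label{eq:k}
k(t)=\int_t^{\infty}\bar\pi\big(\ln(z/t)\big)\,k(z)\,\mathrm dz, \qquad t>0.
\end{equation}
We also need $k$ to be continuous on $(0,\infty)$. It is known to be smooth \cite[Theorem 2.4]{PS18}, but so as not to depend on Mellin transform estimates, we derive its continuity from (\ref{eq:k}) in a remark at the end of the paper.

Finally, $\mathbb P(I>t)>0$ for all $t$. Indeed $I\geq re^{-\xi_r}$ for every $r>0$, and $\mathbb P(\xi_r\leq 1)>0$, since otherwise $r\phi(x)\geq x$ for all $x$.

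\subsection{Main result}

\begin{theorem}[Haas {\cite[Theorem 1]{Haas21}}]
\label{thm:main}
Under \emph{(\ref{H})}, for some constant $\mathrm c_I\in(0,\infty)$ and as $t\to\infty$,
$$
\mathbb P(I>t)=\mathrm c_I\,\frac{t(\psi'(t))^{1/2}}{\psi(t)}\exp\left(-\int_{x_\psi+1}^t\frac{\psi(r)}{r}\,\mathrm dr\right)\left(1+O\left(\frac1{\psi(t)}\right)\right)
$$
and
$$
k(t)=\mathrm c_I\,(\psi'(t))^{1/2}\exp\left(-\int_{x_\psi+1}^t\frac{\psi(r)}{r}\,\mathrm dr\right)\left(1+O\left(\frac1{\psi(t)}\right)\right).
$$
\end{theorem}

The proof also recovers the expansion of $k(t)/\mathbb P(I>t)$ obtained in \cite{Haas21}, see Proposition \ref{prop:hazard}. Like the proof there, it does not identify $\mathrm c_I$, for which we refer to \cite{MS23}.

\section{Preliminaries: the function $\psi$ on a logarithmic scale}
\label{sec:prelim}

We work in the variable $y=\ln t$. For $y\geq y_*:=\ln(x_\psi+1)$, set
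$$
s(y):=\psi(e^y) \qquad\text{and}\qquad \rho(y):=\frac{s'(y)}{s(y)}=\frac{t\psi'(t)}{\psi(t)}.
$$
The argument $y$ will often be omitted, so that (\ref{eq:psi}) reads $s=e^y\phi(s)$. For integers $j\geq 1$, let
\begin{equation}
\label{eq:m}
m_j:=\frac{1}{\phi(s)}\int_0^\infty (sv)^je^{-sv}\,\pi(\mathrm dv)=s^{j-1}e^y\int_0^\infty v^je^{-sv}\,\pi(\mathrm dv),
\end{equation}
and put
$$
a:=\tfrac12\,\rho^2m_2.
$$

\begin{lemma}
\label{lem:calculus}
\begin{enumerate}
\item[\emph{(i)}] We have $\rho=1/(1-m_1)\geq 1$. Moreover $a=A'$, where
$$
A(y):=\frac12\ln\frac{s}{e^y\rho}=-\ln\frac{t(\psi'(t))^{1/2}}{\psi(t)}.
$$
\item[\emph{(ii)}] Under \emph{(\ref{H})}, the functions $\rho$, $s''/s$, $a$ and $a'$ are bounded on $[y_*,\infty)$.
\end{enumerate}
\end{lemma}

\textbf{Proof.} (i) Note that $m_1=s\phi'(s)/\phi(s)\in(0,1)$. Differentiating $\ln s=y+\ln\phi(s)$ gives $\rho=1+\rho m_1$, which is the first claim. Differentiating the first expression in (\ref{eq:m}), and then $\rho=1/(1-m_1)$, we get
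\begin{equation}
\label{eq:der}
m_j'=\rho\big((j-m_1)m_j-m_{j+1}\big), \qquad \rho'=\rho^2m_1'=\rho\,(\rho-1-2a).
\end{equation}
Hence $2a=\rho-1-\rho'/\rho=2A'$.

\smallskip

(ii) Since $w^j\leq j!\,(e^w-1)$ for $w\geq0$, we have $0\leq m_j\leq j!$. Hypothesis (\ref{H}) says that $\rho$ is bounded, so $a$ is bounded. By (\ref{eq:der}), $m_2'$ and $\rho'$ are bounded too, and therefore so are $a'$ and $s''/s=\rho^2+\rho'$. $\hfill\square$

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Assume (\ref{H}) from now on. The tail and the hazard rate of $\ln I$ are
$$
F(y):=\mathbb P(I>e^y) \qquad\text{and}\qquad \lambda(y):=-\frac{F'(y)}{F(y)}=\frac{t\,k(t)}{\mathbb P(I>t)}.
$$
The function $\lambda$ is continuous and non-negative, and its integral diverges at $+\infty$ because $F(y)\to0$. By Tonelli's theorem, (\ref{eq:k}) can be written
$$
-F'(y)=e^y\int_0^\infty\big(F(y)-F(y+v)\big)\,\pi(\mathrm dv).
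$$
After division by $F(y)$ this becomes $\lambda=T\lambda$, where for a continuous function $g\geq0$ on a half-line $[y_0,\infty)$ we set
$$
Tg(y):=e^y\int_0^\infty\left(1-\exp\left(-\int_y^{y+v}g(u)\,\mathrm du\right)\right)\pi(\mathrm dv), \qquad y\geq y_0.
$$
This quantity is finite, the integrand being $O(1\wedge v)$. Up to the change of variable, $T$ is the operator $\Theta$ of \cite{Haas21}. We will prove the following estimate, which is \cite[Proposition 8]{Haas21} on the logarithmic scale.

\begin{prop}
\label{prop:hazard}
As $y\to\infty$, \ $\lambda=s+a+O(1/s)$.
\end{prop}

Let us first deduce Theorem \ref{thm:main}. Since $s'\geq s$ and $s\to\infty$,
$$
\int_y^\infty\frac{\mathrm du}{s(u)}\leq\int_y^\infty\frac{s'(u)}{s(u)^2}\,\mathrm du=\frac1{s(y)}.
$$
So $\lambda-s-a$ is integrable on $[y_*,\infty)$, and its integral over $[y,\infty)$ is $O(1/s(y))$. As $\lambda=-(\ln F)'$ and $a=A'$, there is a real constant $C$ such that
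$$
\ln F(y)=C-A(y)-\int_{y_*}^ys(u)\,\mathrm du+O\left(\frac1{s(y)}\right).
$$
With $t=e^y$ and $\mathrm c_I=e^C$, this is the first formula of the theorem. The second follows from it, because $k(t)=\lambda(y)\,\mathbb P(I>t)/t$ and $\lambda(y)=\psi(t)+O(1)$.

\bigskip

To prove Proposition \ref{prop:hazard}, we show that subsolutions of the equation $g=Tg$ lie below supersolutions (Section \ref{sec:comparison}), and then look for one of each among the functions $s+a+\theta/s$, $\theta\in\mathbb R$ (Sections \ref{sec:barriers} and \ref{sec:end}).

\subsection{A comparison principle}
\label{sec:comparison}

\begin{lemma}
\label{lem:comparison}
Let $g_1,g_2$ be continuous non-negative functions on $[y_0,\infty)$, both with infinite integral. If $g_1\leq Tg_1$ and $Tg_2\leq g_2$ on $[y_0,\infty)$, then $g_1\leq g_2$ on $[y_0,\infty)$.
\end{lemma}

\textbf{Proof.} Suppose that $g_1(z)>g_2(z)$ for some $z\geq y_0$. For $y\geq z$, let
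$$
G_i(y):=\exp\left(-\int_z^yg_i(u)\,\mathrm du\right), \qquad W:=G_2-G_1.
$$
Then $W(z)=0$, $W'(z)>0$ and $W$ tends to 0 at infinity. So $W$ has a positive maximum, and there is a largest point $y>z$ at which it is attained. At this point,
$$
0=-W'=G_2\,g_2-G_1\,g_1\geq G_2\,Tg_2-G_1\,Tg_1=e^y\int_0^\infty\big(W(y)-W(y+v)\big)\,\pi(\mathrm dv).
$$
But $W(y)>W(y+v)$ for all $v>0$ and $\pi\neq0$, so the last integral is positive. This is a contradiction. $\hfill\square$

\subsection{Approximate solutions}
\label{sec:barriers}

For $\theta\in\mathbb R$, let $g_\theta:=s+a+\theta/s$.

\begin{lemma}
\label{lem:barriers}
There is a constant $K$, independent of $\theta$, such that for each $\theta\in\mathbb R$
$$
\left|Tg_\theta-g_\theta+\frac{\theta}{\rho s}\right|\leq\frac Ks
$$
on some half-line $[y_\theta,\infty)$ on which $g_\theta\geq1$.
\end{lemma}

\textbf{Proof.} By Lemma \ref{lem:calculus}, we can fix $M\geq1$ such that $\rho$, $|s''|/s$, $|a|$ and $|a'|$ are at most $M-1$. Put $b:=a+\theta/s$, so that $g_\theta=s+b$ and $b'=a'-\theta\rho/s$. Since $s\to\infty$, we can choose $y_\theta\geq y_*$ such that
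$$
|b|\leq M,\qquad |b'|\leq M,\qquad s\geq6M \qquad\text{on }[y_\theta,\infty).
$$
In particular $g_\theta\geq1$ there. Fix $y\geq y_\theta$; functions written without an argument are evaluated at $y$. For $v\geq0$, let
$$
D(v):=\int_y^{y+v}g_\theta(u)\,\mathrm du-sv=\int_0^v\big(s(y+u)-s+b(y+u)\big)\,\mathrm du,
$$
and define $R(v)$ by
$$
1-e^{-D(v)}=bv+\tfrac12s'v^2+R(v).
$$

$\bullet$ \emph{The main terms.} Using $e^y\phi(s)=s$ and then (\ref{eq:m}),
\begin{align*}
Tg_\theta&=s+e^y\int_0^\infty e^{-sv}\big(1-e^{-D(v)}\big)\,\pi(\mathrm dv)\\
&=s+m_1b+\tfrac12\rho m_2+e^y\int_0^\infty e^{-sv}R(v)\,\pi(\mathrm dv).
\end{align*}
Since $m_1=1-1/\rho$, $\frac12\rho m_2=a/\rho$ and $b-a=\theta/s$, this says that
\begin{equation}
\label{eq:residual}
Tg_\theta-g_\theta+\frac\theta{\rho s}=e^y\int_0^\infty e^{-sv}R(v)\,\pi(\mathrm dv).
\end{equation}

$\bullet$ \emph{The remainder.} From $\rho\leq M$ we get $s(y+u)\leq se^{Mu}$ for $u\geq0$. Hence $s'(y+u)$ and $|s''(y+u)|$ are at most $Mse^{Mu}$, and Taylor's formula gives
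$$
0\leq s(y+u)-s\leq Msu\,e^{Mu},\qquad |s(y+u)-s-s'u|\leq Msu^2e^{Mu}.
$$
We also have $|b(y+u)|\leq M$ and $|b(y+u)-b|\leq Mu$. Integrating over $u\in[0,v]$, we obtain for all $v\geq0$
$$
-Mv\leq D(v)\leq Mv(1+sv)e^{Mv},\qquad \big|D(v)-bv-\tfrac12s'v^2\big|\leq Mv^2(1+sv)e^{Mv}.
$$
Together with the inequality $|1-e^{-d}-d|\leq d^2\max(1,e^{-d})$, valid for all real $d$, these bounds yield
$$
|R(v)|\leq2M^2v^2(1+sv)^2e^{3Mv}.
$$
Now write $w=sv$ and recall that $3M\leq s/2$. Then
$$
e^{-sv}|R(v)|\leq\frac{2M^2}{s^2}\,w^2(1+w)^2e^{-w/2}\leq\frac K{s^2}\big(1-e^{-sv}\big),
$$
where
$$
K:=2M^2\sup_{w>0}\frac{w^2(1+w)^2e^{-w/2}}{1-e^{-w}}
$$
is finite and does not depend on $\theta$. The right-hand side of (\ref{eq:residual}) is therefore at most $Ke^y\phi(s)/s^2=K/s$ in absolute value. $\hfill\square$

\subsection{Proof of Proposition \ref{prop:hazard}}
\label{sec:end}

Take $\theta:=K\sup\rho$. By Lemma \ref{lem:barriers}, there is a half-line on which $g_{\pm\theta}\geq1$,
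$$
g_{-\theta}\leq Tg_{-\theta}\qquad\text{and}\qquad Tg_\theta\leq g_\theta.
$$
Since $\lambda=T\lambda$, Lemma \ref{lem:comparison} applies to the pairs $(g_{-\theta},\lambda)$ and $(\lambda,g_\theta)$. It gives, on this half-line,
$$
s+a-\frac\theta s\;\leq\;\lambda\;\leq\;s+a+\frac\theta s.
$$
This proves Proposition \ref{prop:hazard}, and with it Theorem \ref{thm:main}. $\hfill\square$

\bigskip

\textbf{Remark (continuity of $k$).} Here is the direct argument announced in Section \ref{sec:main}; it uses only (\ref{eq:k}) and (\ref{H}). For $y\in\mathbb R$, let
$$
p_j(y):=e^{(j+1)y}k(e^y),\qquad q_j(y):=e^{jy}\,\bar\pi(-y)\,\mathbf 1_{\{y<0\}}.
$$
Equation (\ref{eq:k}) says that $p_{j-1}=q_j*p_j$ for all $j\geq1$. As $p_0$ is a probability density and $\int q_j=\phi(j)/j>0$, Tonelli's theorem shows that every $p_n$ is integrable and that $p_0=(q_1*\dots*q_n)*p_n$. By (\ref{H}), $\phi(x)=O(x^\kappa)$ at infinity for some $\kappa\in(0,1)$, so $\bar\pi(v)\leq2\phi(1/v)=O(v^{-\kappa})$ as $v\to0$. If $n>1/(1-\kappa)$, then $q_1,\dots,q_n$ belong to $L^{n/(n-1)}$, and $q_1*\dots*q_n\in L^\infty$ by Young's inequality. Thus $p_0$ is the convolution of a bounded function with an integrable one, and is continuous. Hence so is $k$.

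\end{document}
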